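# The universal Zeno curve of an interacting quantum gas under a narrow dissipative beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the number of atoms that a narrow absorbing beam removes from an interacting three-dimensional gas, as a function of the beam current. The loss equals the time-integrated column density of the undisturbed gas times a universal non-monotonic function. The relative error vanishes as the inverse logarithm of the beam width $w$. We prove this law for the dissipative Gross-Pitaevskii equation and for the full many-body Lindblad equation. In the second case it holds for bosons and fermions in any state of finite kinetic energy, uniformly in the atom number at mean-field coupling strength. For a condensate we also obtain the next order and prove that the maximum of the loss is unique. For a uniform condensate of healing length $\xi$ and a long exposure, it lies at the current $I_M\simeq 2\pi\hbar e/[m\sigma\ln(0.53\,\xi/w)]$, where $\sigma$ is the electron-atom cross section.

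---

An absorber that acts too strongly reflects the matter wave it is meant to remove [1]. This spatial form of the Zeno effect [2] was observed in a many-body system by Barontini *et al.* [3]. They focused an electron beam on a Bose-Einstein condensate and found that the loss first rises and then falls with the current. They reproduced the data by integrating the Gross-Pitaevskii equation (GPE) numerically, and described the imaginary potential at the maximum by the empirical rule $U_M\simeq8\mu e^{-w/\xi}$, with $\mu$ the chemical potential. Analytic work has concentrated on one dimension, treating condensate flows [4,5] and lossy defects in interacting fermion wires [6]. Two-dimensional stationary flows have been studied numerically [7], and Zeno crossovers have been computed for lossy impurities [8]. To our knowledge, no loss curve with a controlled error has been derived for an interacting gas in the geometry of the experiment. Here we derive one for narrow beams, including the trap and the sudden switch-on. For a single atom, the logarithm that governs the result is familiar from two-dimensional scattering [9]. We show that it controls the nonlinear and the many-body dynamics on both sides of the maximum, and we determine the length that enters it.

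We write $\mathbf x=(r,z)$, with $r\in\mathbb R^2$ transverse to the beam. We fix a length $L$ and use units $\hbar=2m=L=1$. The two standard descriptions of the gas are the dissipative GPE,

$$i\partial_t\psi=(-\nabla^2+V+g|\psi|^2-iW)\psi, \tag{1}$$

and the Lindblad equation from which it is usually motivated,

$$\partial_t\rho=-i[H,\rho]+\int W\left(2\hat\Psi\rho\hat\Psi^\dagger-\{\hat\Psi^\dagger\hat\Psi,\rho\}\right)d^3x . \tag{2}$$

Here $H=\sum_j(-\nabla_j^2+V(\mathbf x_j))+\sum_{j<k}v(\mathbf x_j-\mathbf x_k)$, and $2W$ is the local loss rate. For a beam of current $I$,

$$W=\alpha F_w,\qquad F_w(r)=w^{-2}F(r/w),\qquad \alpha=\frac{m\sigma I}{\hbar e}. \tag{3}$$

The profile $F\ge0$ is bounded, has unit integral and has a finite second moment. In Ref. [3] it is $e^{-r^2/2}/2\pi$.

***Setting.*** The beam acts during a fixed interval $[0,T]$. The trap $V$ is smooth and bounded with all its derivatives, as an optical trap is. We consider two cases.

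**(A)** Equation (1), with $z$ on a line or a circle. The solution $\psi^0$ without the beam, and each of its derivatives, is bounded in $L^2_z$ uniformly in $t\in[0,T]$ and $r$. This includes trapped ground states and the uniform condensate.

**(B)** Equation (2), starting from any state of $N$ bosons or fermions with kinetic energy at most $NE$. The real, even interaction $v=\int e^{i\mathbf q\cdot\mathbf x}\hat v\,d^3q$ satisfies $N\int(1+|\mathbf q|)|\hat v|\,d^3q\le J$. This allows any strength at fixed $N$, and mean-field strength as $N\to\infty$. Neither condensation nor factorization is assumed.

Let $n$ and $n^0$ be the densities with and without the beam. The number of lost atoms and the undisturbed, time-integrated column density are

$$N_\ell=2\int_0^T\!\!\int Wn\,d^3x\,dt,\qquad \mathcal N=\int_0^T\!\!\int n^0(0,z,t)\,dz\,dt .$$

***The loss curve.*** The beam enters through two numbers. The first is $\lambda=\ln(L/w)/2\pi$. For the second, put $h=\sqrt F$ and let $M$ be the self-adjoint Hilbert-Schmidt operator with kernel $-h(r)\ln|r-r'|\,h(r')/2\pi$. Define

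$$\beta=\frac1{\alpha\langle h,(1-i\alpha M)^{-1}h\rangle},\qquad b=\operatorname{Re}\beta . \tag{4}$$

We show below that $1\le\alpha b\le1+\alpha^2\|M\|^2$, so that $b\simeq1/\alpha$ at low current.

**Theorem 1.** *Fix any $\alpha_0>0$. For all sufficiently small $w$ and all $0<\alpha\le\alpha_0$,*

$$N_\ell=\frac{2b}{b^2+\lambda^2}\,(\mathcal N+\mathcal E), \tag{5}$$

*where $|\mathcal E|\le C/\lambda$ in case (A) and $|\mathcal E|\le CN/\lambda$ in case (B). The constant does not depend on $\alpha$ or $w$. In case (B) it depends only on $T,\alpha_0,F,V,E$ and $J$.*

Suppose that $\mathcal N>0$ in case (A), or that $\mathcal N/N$ is bounded below in case (B). Since $2x/(1+x^2)=1-(x-1)^2/(1+x^2)$, every maximizer of $N_\ell$ has $b/\lambda=1+O(\lambda^{-1/2})$. Hence it has $\alpha\lambda=1+O(\lambda^{-1/2})$. In laboratory units, with $n^0_{\rm col}$ the column density on the beam axis,

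$$I_M\simeq\frac{2\pi\hbar e}{m\sigma\ln(L/w)},\qquad N_\ell^{\max}\simeq\frac{\pi\hbar}{m\ln(L/w)}\int_0^T n^0_{\rm col}\,dt . \tag{6}$$

At any fixed current, the loss is smaller than this maximum by the factor $2b/\lambda$, which tends to zero with $w$. The loss is therefore non-monotonic. To leading order, $I_M$ is independent of the trap, the interactions, the statistics, the state and the beam profile.

***Position of the maximum.*** A change of $L$ is absorbed by the error in Eq. (5). The physical length appears at the next order. In case (A), let $\varphi(z,t)=\psi^0(0,z,t)$. For $\zeta\in\mathbb C$, let $\chi_\zeta$ solve the Bogoliubov equation

$$i\partial_t\chi=-\nabla^2\chi+\mathcal A\chi-i\zeta F_w\varphi,\qquad \mathcal A\chi=(V+2g|\psi^0|^2)\chi+g(\psi^0)^2\bar\chi, \tag{7}$$

with $\chi(0)=0$. The solution is real-linear in $\zeta$, so there are real numbers $a$ and $\lambda_*$, independent of the current, such that

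$$\operatorname{Re}\int_0^T\!\!\int F_w\,\bar\varphi\,\chi_\zeta\,d^3x\,dt=-\mathcal N\operatorname{Re}[\zeta(a-i\lambda_*)]. \tag{8}$$

They measure the density response to a weak loss and to a weak repulsive potential, respectively.

**Theorem 2.** *In case (A), let $\mathcal N>0$ and fix $K>1$. Then $a$ and $\lambda_*-\lambda$ stay bounded as $w\to0$. For $K^{-1}\le\alpha\lambda\le K$,*

$$N_\ell=\frac{2\alpha\mathcal N}{(1+a\alpha)^2+\lambda_*^2\alpha^2}\left[1+O(\lambda^{-2})\right]. \tag{9}$$

*For small $w$, the loss has a unique maximizer $\alpha_M$ in $(0,\alpha_0]$, and $1/\alpha_M=\lambda_*+O(\lambda^{-1/2})$. Within the window above, $dN_\ell/d\alpha$ is positive below $\alpha_M$ and negative above it.*

For a Gaussian beam and a uniform condensate with $\mu>0$, the response can be calculated exactly. With $\xi=\hbar/\sqrt{2m\mu}$ and Euler's constant $\gamma_E$, it gives

$$\frac{2\pi\hbar e}{m\sigma I_M}=\ln\frac{e^{-\gamma_E/2}\,\xi}{\sqrt2\,w}+\epsilon,\qquad \limsup_{w\to0}|\epsilon|\le\frac{\hbar}{2\mu T}. \tag{10}$$

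For $^{87}$Rb and the cross section of Ref. [3], this is $I_M\simeq204\ \mathrm{nA}/\ln(0.53\,\xi/w)$.

***Comparison with earlier expectations.*** Equations (5) and (10) account for four trends seen in Ref. [3]. A wider beam moves the maximum to a higher current, increases the loss at a given current, and weakens the suppression. Stronger repulsion shortens $\xi$ and so raises $I_M$.

The empirical rule for $U_M$, however, cannot extend to narrow beams. It tends to $8\mu$ as $w\to0$, whereas the true value diverges:

$$U_M\simeq\frac{\hbar^2}{2mw^2\ln(0.53\,\xi/w)} .$$

Reference [7] argued that the Zeno effect disappears for a point-like defect, because the loss becomes proportional to the integrated strength. That proportionality requires $\alpha\lambda\ll1$, as happens when $w\to0$ at fixed peak loss rate. At fixed current, narrowing the beam strengthens the effect. Finally, one-dimensional simulations found that displacing the beam only rescales the loss curve [10]. Theorem 1 proves the corresponding statement for narrow beams in three dimensions.

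***Comparison to thermal and classical gases.*** For independent classical particles, the survival probability along each trajectory decreases with the current, so there is no maximum. The thermal cloud of Ref. [3] showed none. Its authors remarked that thermal atoms should also show a maximum if their wave functions are much wider than the beam. Case (B) proves this expectation for an interacting gas, since it includes thermal and other mixed states.

***Dissipation as a density measurement.*** The proofs separate two scales. Near the maximum, the amplitude inside the beam is divided by $1-i\alpha\lambda$, which is a change of order one. The state of the gas as a whole changes only by $O(1/\lambda)$. The signal of a scanning electron microscope [11] thus remains proportional to the *undisturbed* column density, even deep in the Zeno regime. Equation (5) gives the calibration factor, and Eq. (6) gives the largest mean signal in the range of currents considered.

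***Conclusion and Outlook.*** We have derived the Zeno curve of an interacting gas under a narrow beam from both standard models, and located its maximum. The results are asymptotic in $\ln(L/w)$, and their constants grow with $T$, $J$ and $\alpha_0$. We do not claim that the beams of Ref. [3] lie in the asymptotic regime, and we make no fit to those data. Case (B) is uniform in $N$ at mean-field strength; a uniform bound for the dilute gas in the Gross-Pitaevskii scaling remains open.

## SUPPLEMENTARY MATERIALS

***Conventions and free motion.*** Constants $C$ are independent of $\alpha\in(0,\alpha_0]$ and of small $w$, and in case (B) of $N$. The passage from free to perturbed estimates follows the smoothing method of Kato and of Rodnianski and Schlag [12].

As in Ref. [13], we regard a wave function as a function of $r$ with values in a Hilbert space $\mathcal K$. We take $\mathcal K=H^1_z$ in case (A) and $\mathcal K=L^2_z$ in case (B). The propagator $e^{it\partial_z^2}$ is unitary on $\mathcal K$ and commutes with $W$. We remove it by passing to the interaction picture, and write $\Delta$ for the Laplacian in $r$.

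Let $H^\nu=H^\nu(\mathbb R^2;\mathcal K)$. The norm of $L^2([0,T]\times\mathbb R^2;\mathcal K)$ is $\|\cdot\|_2$, and $H^{1/4}_t$ denotes Sobolev regularity in $t\in[0,T]$. Set

$$Gf(t)=\int_0^te^{i(t-t')\Delta}f(t')\,dt',\qquad \mathcal Z=L^\infty_tL^2_r\cap L^4_{t,r},\qquad \mathcal Z'=L^1_tL^2_r+L^{4/3}_{t,r}.$$

We use three standard facts, all valid for Hilbert-valued functions.

1. The Strichartz estimates $\|e^{it\Delta}\phi\|_{\mathcal Z}\le C\|\phi\|$ and $\|Gf\|_{\mathcal Z}\le C\|f\|_{\mathcal Z'}$ hold [14].
2. If an integral operator is bounded from $L^p_t$ to $L^q_t$ with $p<q$, so is its restriction to $t'<t$, with a comparable norm [15].
3. Multiplication by the indicator of an interval is bounded on $H^{1/4}(\mathbb R)$, uniformly in the interval [16].

In two dimensions,

$$(e^{it\Delta}\phi)(r)=\frac1{4\pi}\int_0^\infty e^{-iut}\phi_r(u)\,du,$$

where $\phi_r(u)$ is the mean of $\hat\phi(k)e^{ik\cdot r}$ over the circle $|k|^2=u$. Plancherel's theorem in $t$, together with $|e^{ik\cdot r}-1|\le2|k|^{1/2}|r|^{1/2}$, gives for all $r$ and all real $\nu$

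$$\begin{aligned}\|(e^{it\Delta}\phi)(r)\|_{H^{\nu/2}(\mathbb R_t)}&\le C\|\phi\|_{H^\nu},\\ \|(e^{it\Delta}\phi)(r)-(e^{it\Delta}\phi)(0)\|_{L^2_t}&\le C|r|^{1/2}\|\phi\|_{H^{1/2}} .\end{aligned}\tag{S1}$$

Integrate the square of the first bound against $W$. The map $\phi\mapsto\sqrt We^{it\Delta}\phi$ then has norm at most $C\sqrt\alpha$ from $H^\nu$ to $H^{\nu/2}(\mathbb R_t;L^2_r)$. For $\nu=0$, compose this map or its adjoint with fact 1, and use fact 2 with $4/3<2<4$. This gives

$$\|\sqrt WGf\|_2\le C\sqrt\alpha\,\|f\|_{\mathcal Z'},\qquad \|G\sqrt WX\|_{\mathcal Z}\le C\sqrt\alpha\,\|X\|_2 . \tag{S2}$$

The case $\nu=1/2$, the adjoint of the case $\nu=-1/2$, and fact 3 give

$$\|\sqrt We^{it\Delta}\phi\|_{H^{1/4}_t}\le C\sqrt\alpha\,\|\phi\|_{H^{1/2}},\qquad \|G\sqrt WX\|_{L^\infty_tH^{1/2}}\le C\sqrt\alpha\,\|X\|_{H^{1/4}_t}. \tag{S3}$$

***One atom in the beam.*** We first bound $\beta$. Let $m_\alpha=\langle h,(1-i\alpha M)^{-1}h\rangle$. The spectral theorem and the Cauchy-Schwarz inequality give

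$$|m_\alpha|^2\le\operatorname{Re}m_\alpha,\qquad \operatorname{Re}m_\alpha\ge\frac1{1+\alpha^2\|M\|^2},\qquad |\operatorname{Im}m_\alpha|\le\alpha\|M\|\operatorname{Re}m_\alpha .$$

Hence $1\le\alpha b\le1+\alpha^2\|M\|^2$ and $|\operatorname{Im}\beta|\le C$. Define

$$\tau=\frac1{\beta-i\lambda},\qquad \Gamma=2\operatorname{Re}\tau=\frac{2b}{b^2+\lambda^2}\left[1+O(\lambda^{-1})\right].$$

It suffices to prove Theorem 1 with the prefactor $\Gamma$. Since $\Gamma$ is comparable to $\alpha/(1+\alpha^2\lambda^2)$,

$$|\tau|\le C/\lambda,\qquad \alpha\Gamma\le C/\lambda^2,\qquad \alpha\le C\lambda^2\Gamma . \tag{S4}$$

Let $P=|h\rangle\langle h|$ and $Y_0=[1-i\alpha(\lambda P+M)]^{-1}h$. The rank-one resolvent formula gives $\alpha\langle h,Y_0\rangle=\tau$. Because $\lambda P+M$ is self-adjoint, $\|Y_0\|^2=\operatorname{Re}\langle h,Y_0\rangle=\Gamma/2\alpha$. In particular $1/\lambda\le C\|Y_0\|$. The function $Y_w(r)=\sqrt\alpha\,w^{-1}Y_0(r/w)$ satisfies $2\|Y_w\|^2=\Gamma$.

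The operator $B=\sqrt WG\sqrt W$ is a causal convolution in time. Its Laplace transform $B(p)=\sqrt W(p-i\Delta)^{-1}\sqrt W$ has nonnegative real part for $\operatorname{Re}p>0$, so $\|(1+B(p))^{-1}\|\le1$. Extend functions by zero outside $[0,T]$, multiply by $e^{-t}$, and apply the Paley-Wiener and Plancherel theorems. It follows that $(1+B)^{-1}$ is uniformly bounded in $\|\cdot\|_2$ and in $H^{1/4}_t$.

Take $p=1+i\omega$ and $\kappa^2=\omega-i$, with $\operatorname{Re}\kappa>0$. After rescaling $r$ by $w$, the kernel of $B(p)$ is $-i\alpha\,h(r)K_0(\kappa w|r-r'|)h(r')/2\pi$. For $\operatorname{Re}x>0$ one has $|K_0(x)+\ln(x/2)+\gamma_E|\le C|x|^{1/4}$. With $\theta=(1+|\omega|)^{1/8}$, this gives

$$B(p)=-i\alpha(\lambda P+M)+\alpha\,\ell(p)P+\alpha E_1(p),\qquad |\ell|\le C\theta,\quad \|E_1\|\le Cw^{1/4}\theta . \tag{S5}$$

For $Y=(1+B(p))^{-1}h$, the resolvent identity reads

$$Y-Y_0=-\ell\tau\,Y-\alpha(1+B(p))^{-1}E_1Y_0 .$$

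Thus $\|Y-Y_0\|\le C\theta\lambda^{-1}(\|Y\|+\|Y_0\|)$. Using $\|Y\|\le1$ and $1/\lambda\le C\|Y_0\|$, we first get $\|Y\|\le C\theta\|Y_0\|$. Substituting this back gives $\|Y-Y_0\|\le C\theta^2\lambda^{-1}\|Y_0\|$. By Plancherel's theorem, every $\mathcal K$-valued function $\varphi(t)$ satisfies

$$\|(1+B)^{-1}\sqrt W\varphi-Y_w\varphi\|_2\le C\lambda^{-1}\sqrt\Gamma\,\|\varphi\|_{H^{1/4}_t}. \tag{S6}$$

Now let $S_t=e^{t(i\Delta-W)}$. Duhamel's formula gives

$$\sqrt WS_t\phi=(1+B)^{-1}\sqrt We^{it\Delta}\phi,\qquad (S_t-e^{it\Delta})\phi=-G\sqrt W\,(\sqrt WS_t\phi).$$

By (S1), replacing $e^{it\Delta}\phi$ by its value at $r=0$ in the first identity costs $C\sqrt{\alpha w}\,\|\phi\|_{H^{1/2}}$. By (S4), $\sqrt{\alpha w}\le C\sqrt\Gamma/\lambda$. Hence

$$\|\sqrt WS_t\phi-Y_w\,(e^{it\Delta}\phi)(0)\|_2\le C\lambda^{-1}\sqrt\Gamma\,\|\phi\|_{H^{1/2}} . \tag{S7}$$

In particular $\|\sqrt WS_t\phi\|_2\le C\sqrt\Gamma\|\phi\|_{H^{1/2}}$. The second identity and (S2)–(S4) then give, for $t\le T$,

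$$\|(S_t-e^{it\Delta})\phi\|\le C\lambda^{-1}\|\phi\|_{H^{1/2}},\qquad \|S_t\phi\|_{H^{1/2}}\le C\|\phi\|_{H^{1/2}} . \tag{S8}$$

The Duhamel operator of $S_t$ is $G_W=G-G\sqrt W(1+B)^{-1}\sqrt WG$. By (S2) it is uniformly bounded from $\mathcal Z'$ to $\mathcal Z$. It also satisfies $\sqrt WG_W=(1+B)^{-1}\sqrt WG$.

***The Gross-Pitaevskii equation: Theorem 1, case (A).*** Write $\psi=\psi^0+\delta$ and $X=\sqrt W\psi$. Then $N_\ell$ is twice the squared space-time $L^2$ norm of $X$. Equation (1) becomes

$$\delta=-G\sqrt WX-iG[\mathcal A\delta+\mathcal Q(\delta)],\qquad X=\sqrt W(\psi^0+\delta),$$

where $\mathcal Q(\delta)=g(2\psi^0|\delta|^2+\bar\psi^0\delta^2+|\delta|^2\delta)$.

The map $\mathcal A$ is bounded on $H^0$ and $H^1$, and by interpolation on $H^{1/2}$. Since $H^1_z$ is an algebra, Hölder's inequality bounds the quadratic terms of $\mathcal Q$ in $L^1_tL^2_r$ and the cubic term in $L^{4/3}_{t,r}$. On the unit ball of $\mathcal Z$,

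$$\|\mathcal Q(\delta)-\mathcal Q(\delta')\|_{\mathcal Z'}\le C(\|\delta\|_{\mathcal Z}+\|\delta'\|_{\mathcal Z})\|\delta-\delta'\|_{\mathcal Z}.$$

Solutions with $\delta\in\mathcal Z$ are unique, by the usual Strichartz argument on short intervals.

Given a trial function $X_0$, define its linear response $\chi$ and its residual $R$ by

$$\chi=-G\sqrt WX_0-iG\mathcal A\chi,\qquad R=\sqrt W(\psi^0+\chi)-X_0 .$$

**Lemma.** *If $\|\chi\|_{\mathcal Z}\le C/\lambda$ and $\sqrt\alpha\,\|(1+B)^{-1}R\|_2\le C/\lambda^2$, then for small $w$ the solution exists on $[0,T]$, and*

$$\|X-X_0-(1+B)^{-1}R\|_2\le C\sqrt\alpha/\lambda^2 . \tag{S9}$$

*Proof.* Put $\eta=\delta-\chi$ and $f=\mathcal A\eta+\mathcal Q(\chi+\eta)$. The equations are equivalent to

$$X-X_0=(1+B)^{-1}(R-i\sqrt WGf),\qquad \eta=-G\sqrt W(1+B)^{-1}R-iG_Wf .$$

On $[0,t]$, the $\mathcal Z$ norm of $G_W\mathcal A\eta$ is at most $C\int_0^t\|\eta(t')\|\,dt'$. Hence $1+iG_W\mathcal A$ has a uniformly bounded inverse on $\mathcal Z$, given by its Volterra series. After applying this inverse, the equation for $\eta$ is a contraction on a ball of radius $O(\lambda^{-2})$. Thus $\|f\|_{\mathcal Z'}\le C/\lambda^2$, and (S2) gives (S9). ∎

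Choose $X_0=Y_w\varphi$, with $\varphi$ the value of $\psi^0$ at $r=0$. By (S2), (S3) and Gronwall's inequality,

$$\|\chi\|_{\mathcal Z}+\|\chi\|_{L^\infty_tH^{1/2}}\le C\sqrt{\alpha\Gamma}\le C/\lambda .$$

The residual satisfies

$$(1+B)^{-1}R=\left[(1+B)^{-1}\sqrt W\psi^0-Y_w\varphi\right]-i\sqrt WG_W\mathcal A\chi .$$

The bracket is $O(\sqrt\Gamma/\lambda)$, by (S6) and $\|\sqrt W(\psi^0-\varphi)\|_2\le C\sqrt\alpha\,w$. By (S7) and Minkowski's inequality, the last term is at most $C\sqrt\Gamma\,\|\mathcal A\chi\|_{L^1_tH^{1/2}}\le C\sqrt\Gamma/\lambda$.

The lemma therefore applies. With (S4) it gives $\|X-Y_w\varphi\|_2\le C\sqrt\Gamma/\lambda$. Squaring in the space-time $L^2$ norm yields $N_\ell=\Gamma\mathcal N+O(\Gamma/\lambda)$. ∎

***The Lindblad equation: Theorem 1, case (B).*** We label the atoms and give each one an extra state $|\emptyset\rangle$, meaning "lost". The kinetic energy, $V$, $W$ and $v$ are extended by zero when an atom on which they act is lost. The dissipator of atom $j$ is

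$$\rho\mapsto-\{W_j,\rho\}+2|\emptyset\rangle\langle\emptyset|_j\otimes\operatorname{Tr}_j(W_j\rho).$$

Multiply a block with $k$ specified surviving atoms by $\binom Nk$. The result obeys the $k$-particle component of Eq. (2), because $\binom Nk(N-k)=\binom N{k+1}(k+1)$. The two descriptions are therefore equivalent.

Let $\rho^{(j)}$ be the evolution in which only atoms $1,\dots,j$ are exposed to the beam. Then $\rho^{(N)}=\rho$, and $\rho^{(0)}=\rho^0$ is the undisturbed evolution. For any atom $j$, the generator splits as

$$\mathcal L_j+\mathcal L'-i[\Phi_j,\cdot\,],\qquad \Phi_j=V_j+\sum_{k\ne j}v_{jk}.$$

Here $\mathcal L_j$ contains the kinetic energy and the loss, if any, of atom $j$, and $\mathcal L'$ acts on the other atoms. In this section the propagators include the factor $e^{it\partial_z^2}$, which changes none of the estimates.

*Step 1: regularity.* Let $\Lambda=(1-\Delta)^{1/4}$, extended by $1$ on $|\emptyset\rangle$. Define $\|R\|_{(j)}=\|\Lambda_jR\Lambda_j\|_1$, where $\|\cdot\|_1$ is the trace norm. For an exposed atom,

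$$e^{t\mathcal L_j}R=S_tRS_t^\dagger+|\emptyset\rangle\langle\emptyset|_j\otimes\operatorname{Tr}_j(A_tR),\qquad A_t=2\int_0^tS_{t'}^\dagger WS_{t'}\,dt',$$

with $S_t|\emptyset\rangle=|\emptyset\rangle$. By (S8), this map is bounded in $\|\cdot\|_{(j)}$. The map $e^{t\mathcal L'}$ is a contraction in that norm.

The potential $\Phi_j$ and its gradient in $\mathbf x_j$ are bounded by a constant depending on $V$ and $J$. Interpolation therefore gives $\|\Lambda_j\Phi_j\Lambda_j^{-1}\|\le C$. The Dyson series in $\Phi_j$ then yields, for all $j,k$ and $t\le T$,

$$\|\rho^{(k)}(t)\|_{(j)}\le C\operatorname{Tr}\Lambda_j^2\rho(0)\le C . \tag{S10}$$

*Step 2: exposing one more atom.* Let $\mathcal L_j^0$ be the generator without loss. By (S7), $\|\Lambda^{-1}A_t\Lambda^{-1}\|\le C\Gamma\le C/\lambda$. Together with (S8), this gives

$$\|(e^{t\mathcal L_j}-e^{t\mathcal L_j^0})R\|_1\le C\lambda^{-1}\|R\|_{(j)} .$$

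Subtract the Duhamel formulas in $\Phi_j$ for $\rho^{(j)}$ and $\rho^{(j-1)}$. Using (S10) and Gronwall's inequality, we obtain

$$\|\rho^{(j)}(t)-\rho^{(j-1)}(t)\|_1\le C/\lambda . \tag{S11}$$

*Step 3: the effect on a pair of atoms.* Summing (S11) over $j$ would cost a factor $N$. We avoid this with a mean-field commutator bound of the type introduced by Erdős and Schlein [17].

Let $d_k(O)$ be the operator-norm distance from $O$ to the operators that act trivially on atom $k$. The interaction $v_{kl}$ is an integral, with weight $\hat v$, of products of two one-atom contractions. Hence

$$\|[v_{kl},O]\|\le\frac{2J}N\left[d_k(O)+d_l(O)\right]. \tag{S12}$$

Let $O$ act on atoms 1 and 2, with $\|O\|\le1$, and fix $j>2$. Let $O(t)$ be its Heisenberg evolution under the generator $\mathcal L'$ of the atoms other than $j$. This generator is the same for $\rho^{(j)}$ and $\rho^{(j-1)}$.

If the interactions of atom $k$ are removed, the Heisenberg evolution is a contraction that preserves the operators acting trivially on $k$. It therefore cannot increase $d_k$. Duhamel's formula in those interactions gives

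$$d_k(O(t))\le d_k(O)+\frac{2J}N\sum_{l\ne k}\int_0^t\left[d_k(O(t'))+d_l(O(t'))\right]dt' .$$

Summing over $k$, we find $\sum_kd_k(O(t))\le2e^{4Jt}$. Since $O(t)$ acts trivially on atom $j$, (S12) now gives $\|[\Phi_j,O(t)]\|\le C/N$.

For $k=j$ and $k=j-1$, Duhamel's formula in $\Phi_j$ reads

$$\operatorname{Tr}O\rho^{(k)}(t)=\operatorname{Tr}O(t)\rho(0)+i\int_0^t\operatorname{Tr}\left([\Phi_j,O(t-t')]\,\rho^{(k)}(t')\right)dt' .$$

By (S11), the two expectation values differ by at most $C/(N\lambda)$. Sum over $j>2$, and use (S11) directly for $j=1,2$. The reduced states of atoms 1 and 2 then satisfy

$$\|\rho_{12}(t)-\rho^0_{12}(t)\|_1\le C/\lambda . \tag{S13}$$

*Step 4: the loss.* Let $\varrho$ be the surviving block of the reduced state of atom 1. By permutation symmetry,

$$\varrho(t)=S_t\varrho(0)S_t^\dagger+\int_0^tS_{t-t'}\Sigma(t')S_{t-t'}^\dagger\,dt',\qquad \Sigma=-i\operatorname{Tr}_2[V_1+(N-1)v_{12},\rho_{12}].$$

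Define $D_t$ by $\langle\phi,D_t\phi\rangle=\int_0^t\|(e^{it'\Delta}\phi)(0)\|^2dt'$. It is a bounded operator by (S1). Writing $\Sigma^0$ for the undisturbed source, we obtain

$$\begin{aligned}N_\ell/N&=\operatorname{Tr}A_T\varrho(0)+\int_0^T\operatorname{Tr}A_{T-t}\Sigma(t)\,dt,\\ \mathcal N/N&=\operatorname{Tr}D_T\varrho(0)+\int_0^T\operatorname{Tr}D_{T-t}\Sigma^0(t)\,dt .\end{aligned}$$

The second formula also shows, with (S1), that $\mathcal N$ is well defined as the limit of $\int_0^T\!\int F_wn^0$ as $w\to0$.

Three bounds complete the proof. Equation (S7) gives $\|\Lambda^{-1}(A_t-\Gamma D_t)\Lambda^{-1}\|\le C\Gamma/\lambda$. Equation (S10) gives $\|\Lambda\varrho(0)\Lambda\|_1+\|\Lambda\Sigma\Lambda\|_1\le C$. Equation (S13) gives $\|\Sigma-\Sigma^0\|_1\le C/\lambda$. Therefore $|N_\ell-\Gamma\mathcal N|\le CN\Gamma/\lambda$. ∎

***The next order: Theorem 2.*** Put $s=\alpha\lambda\in[K^{-1},K]$, so that $\alpha$ is comparable to $1/\lambda$. By (S5), in the norm $\|\cdot\|_2$,

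$$\alpha^{-1}B\sqrt{F_w}\,\varphi=-i\lambda\sqrt{F_w}\,\varphi+O(1). \tag{S14}$$

Equation (7) reads $\chi_\zeta=-\zeta GF_w\varphi-iG\mathcal A\chi_\zeta$. Hence (S2), (S14) and Gronwall's inequality give

$$\|\chi_\zeta\|_{\mathcal Z}\le C|\zeta|,\qquad \|\sqrt{F_w}\,(\chi_\zeta-i\lambda\zeta\varphi)\|_2\le C|\zeta| . \tag{S15}$$

Comparison with Eq. (8) shows that $a$ and $\lambda_*-\lambda$ are bounded.

Now choose the trial function $X_0=\sqrt W\varphi/(1-is)$, and put $\tau_0=\alpha/(1-is)$. Its response is $\chi=\chi_{\tau_0}$, and its residual is

$$R=\sqrt W(\chi_{\tau_0}-i\lambda\tau_0\varphi)+O(\sqrt\alpha\,w)=O(\alpha^{3/2}).$$

The lemma gives $X=X_0+(1+B)^{-1}R+O(\alpha^{5/2})$.

In the rest of this calculation we use the space-time $L^2$ inner product, antilinear in its first entry. Time reversal and complex conjugation turn $B$ into $B^\dagger$. Thus (S14) implies $(1+B^\dagger)^{-1}X_0=X_0/(1+is)+O(\alpha^{3/2})$. Using Eq. (8),

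$$\begin{aligned}\frac{N_\ell}2&=\langle X_0,X_0\rangle+2\operatorname{Re}\frac{\langle X_0,R\rangle}{1-is}+O(\alpha^3)\\&=\frac{\alpha\mathcal N}{1+s^2}\Big\{1-2\operatorname{Re}\big[\tau_0\,(a-i(\lambda_*-\lambda))\big]\Big\}+O(\alpha^3).\end{aligned}$$

This is Eq. (9), because

$$(1+a\alpha)^2+\lambda_*^2\alpha^2=(1+s^2)\,\big|1+\tau_0(a-i(\lambda_*-\lambda))\big|^2 .$$

To locate the maximum we also need derivatives in $\alpha$. We continue $\alpha$ to small complex values with $|\operatorname{Im}\alpha|<\operatorname{Re}\alpha$. Write $B=\alpha B_1$, where $B_1=\sqrt{F_w}\,G\sqrt{F_w}$. Since $B_1(p)$ has nonnegative real part, $\|(1+\alpha B_1(p))^{-1}\|\le|\alpha|/\operatorname{Re}\alpha\le\sqrt2$. So $(1+B)^{-1}$ and $G_W$ remain uniformly bounded, and they are holomorphic in $\alpha$.

With $f=\mathcal A\delta+\mathcal Q(\delta)$ and $\Xi=\sqrt{F_w}\,\psi$, the GPE is equivalent to

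$$\delta=-\alpha G\sqrt{F_w}\,(1+B)^{-1}\sqrt{F_w}\,\psi^0-iG_Wf,\qquad \Xi=(1+B)^{-1}\sqrt{F_w}\,(\psi^0-iGf).$$

Replace $\bar\delta$ and $\bar\Xi$ by independent unknowns $\tilde\delta$ and $\tilde\Xi$, which obey the conjugate equations with the same $\alpha$. The contraction argument of the lemma gives a holomorphic solution, with $\delta,\tilde\delta=O(|\alpha|)$ and $\Xi,\tilde\Xi=O(1)$. For real $\alpha$ it is the physical solution, by uniqueness. Hence $N_\ell=2\alpha\int_0^T\!\int\tilde\Xi\,\Xi$ is holomorphic and $O(|\alpha|)$.

Let $u(s)$ be $\lambda$ times the difference between $N_\ell$ and the rational function in Eq. (9). We have shown that $|u|\le C\lambda^{-2}$ on $[K^{-1},K]$. Cauchy's estimate gives $|u^{(4)}|\le C$ there. The interpolation inequality

$$\|u^{(k)}\|_\infty\le C\left(\|u\|_\infty^{1-k/4}\|u^{(4)}\|_\infty^{k/4}+\|u\|_\infty\right)$$

then gives $|u'|\le C\lambda^{-3/2}$ and $|u''|\le C\lambda^{-1}$.

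It follows that $\lambda N_\ell$ converges in $C^2$ to $2\mathcal Ns/(1+s^2)$. The only critical point of this limit is a nondegenerate maximum at $s=1$. For small $w$, therefore, $N_\ell$ has exactly one critical point in the window, and it is a maximum. By Theorem 1 it is the global maximizer on $(0,\alpha_0]$.

The rational function peaks at $\alpha=(a^2+\lambda_*^2)^{-1/2}$, and the remainder shifts the peak by $O(\lambda^{-3/2})$ in $s$. Thus $1/\alpha_M=\lambda_*+O(\lambda^{-1/2})$. ∎

***Effect of the interactions: the uniform condensate.*** Take $V=0$, $z$ on a circle, and $\psi^0=\sqrt{n^0}\,e^{-i\mu t}$ with $\mu=gn^0>0$. Write $\chi_\zeta=\psi^0(u_1+iu_2)$ and $\zeta=\zeta_1+i\zeta_2$. For the Gaussian beam, $\hat F_w=e^{-k^2w^2/2}$. In Fourier space Eq. (7) becomes

$$\dot{\hat u}_1=k^2\hat u_2-\zeta_1\hat F_w,\qquad \dot{\hat u}_2=-(k^2+2\mu)\hat u_1-\zeta_2\hat F_w .$$

With $\omega_k^2=k^2(k^2+2\mu)$, its solution is

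$$\hat u_1=-\hat F_w\left[\zeta_1\frac{\sin\omega_kt}{\omega_k}+\zeta_2\frac{1-\cos\omega_kt}{k^2+2\mu}\right].$$

Inserting this into Eq. (8) gives

$$a=\int\frac{d^2k}{(2\pi)^2}\,e^{-k^2w^2}\,\frac{1-\cos\omega_kT}{\omega_k^2T},\qquad \lambda_*=\int\frac{d^2k}{(2\pi)^2}\,\frac{e^{-k^2w^2}}{k^2+2\mu}\left(1-\frac{\sin\omega_kT}{\omega_kT}\right).$$

The non-oscillating part of $2\pi\lambda_*$ is

$$\frac12\int_0^\infty\frac{e^{-xw^2}\,dx}{x+2\mu}=-\frac12\ln(2\mu w^2)-\frac{\gamma_E}2+o(1).$$

The oscillating part is bounded in modulus by

$$\frac1{2T}\int_0^\infty\frac{dx}{x^{1/2}(x+2\mu)^{3/2}}=\frac1{2\mu T}.$$

Since $\xi=\mu^{-1/2}$ in our units, Theorem 2 gives Eq. (10). ∎

## References

[1] G. R. Allcock, Ann. Phys. **53**, 253, 286 and 311 (1969).

[2] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[3] G. Barontini, R. Labouvie, F. Stubenrauch, A. Vogler, V. Guarrera and H. Ott, Phys. Rev. Lett. **110**, 035302 (2013).

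[4] V. A. Brazhnyi, V. V. Konotop, V. M. Pérez-García and H. Ott, Phys. Rev. Lett. **102**, 144101 (2009); D. A. Zezyulin, V. V. Konotop, G. Barontini and H. Ott, Phys. Rev. Lett. **109**, 020405 (2012).

[5] D. Sels and E. Demler, Ann. Phys. **412**, 168021 (2020); M. Will, J. Marino, H. Ott and M. Fleischhauer, arXiv:2208.02499.

[6] H. Fröml, A. Chiocchetta, C. Kollath and S. Diehl, Phys. Rev. Lett. **122**, 040402 (2019); H. Fröml *et al.*, arXiv:1910.10741.

[7] D. A. Zezyulin and V. V. Konotop, arXiv:1411.7948.

[8] T. Wasak, R. Schmidt and F. Piazza, arXiv:1912.06618; F. Tonielli, N. Chakraborty, F. Grusdt and J. Marino, arXiv:2003.07378.

[9] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988), Ch. I.5.

[10] X. Zhang, C. Xu, Z. Ren and J. Peng, arXiv:1801.06306.

[11] T. Gericke, P. Würtz, D. Reitz, T. Langen and H. Ott, Nat. Phys. **4**, 949 (2008).

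[12] T. Kato, Math. Ann. **162**, 258 (1966); I. Rodnianski and W. Schlag, Invent. Math. **155**, 451 (2004).

[13] N. Tzvetkov and N. Visciglia, Comm. Partial Differential Equations **37**, 125 (2012).

[14] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).

[15] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

[16] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Ch. 1, §11.

[17] L. Erdős and B. Schlein, J. Stat. Phys. **134**, 859 (2009).
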